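# Proper dg algebras need not be reflexive, but their duals determine them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Kuznetsov–Shinder reflexivity fails for proper dg algebras over every field. An explicit 12-dimensional graded algebra $A_q$, concentrated in degrees 0 and 1, is reflexive exactly when $q$ is a root of unity. We then determine which of the main consequences of reflexivity survive. Every proper dg category is recovered from its perfectly valued modules, and the two have the same derived Picard group. The bijection between their semiorthogonal decompositions holds for all full subcategories of smooth proper categories, but fails in general. The last counterexample is a proper dg algebra with non-perfect perfectly valued modules, although any two such modules have finite-dimensional total Ext.

## 1. Introduction

Let $k$ be a field, and write $(-)^*$ for the linear dual. Call a complex *finite* if its total cohomology is finite-dimensional. A dg category is *proper* if its morphism complexes are finite. We replace a small dg category by its category $\mathcal A$ of perfect modules and use $k$-linear stable $\infty$-categories freely. Modules are right modules unless stated otherwise. A semiorthogonal decomposition $\langle \mathcal U,\mathcal V\rangle$ has $\operatorname{Hom}(\mathcal V,\mathcal U)=0$.

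Let $\mathcal D=D_{\rm fd}(\mathcal A)$ be the category of modules with finite values. Let $\mathcal D^\vee=D_{\rm fd}(\mathcal D^{\rm op})$ be the category of covariant dg functors on $\mathcal D$ with finite values. Following [KS], $\mathcal A$ is *reflexive* if
$$\mathcal A^{\rm op}\to\mathcal D^\vee,\qquad P\mapsto h^P=\operatorname{RHom}(P,-),$$
is an equivalence, and *semireflexive* if this functor is fully faithful.

Reflexivity has three main consequences [KS, G2]:

- $\mathcal D$ determines $\mathcal A$.
- $\mathcal A$ and $\mathcal D$ have the same derived Picard group.
- The following map, from semiorthogonal decompositions of $\mathcal A$ to those of $\mathcal D$, is bijective:
$$\langle\mathcal A_1,\mathcal A_2\rangle\longmapsto\langle\mathcal A_1^\perp,\mathcal A_2^\perp\rangle. \tag{1}$$

Here $\mathcal A_i^\perp$ consists of the modules vanishing on $\mathcal A_i$. The map (1) is defined for every small dg category [KS, Lemma 3.7].

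### Previous results

Every proper dg category is semireflexive [KS, Lemma 3.14] and has the same Hochschild cohomology as its dual [G2]. Reflexivity is known for proper schemes and proper connective dg algebras [BNP, KS, G3].

Booth, Goodbody and Opper [BGO] proved it for proper coconnective dg algebras with semisimple $H^0$, for proper graded gentle algebras, and for proper gluings of reflexive categories. They suggest relaxing "semisimple" to "Artinian" [BGO, end of §6.1]. Their non-examples are all non-proper, and I know of no proper non-example in the literature.

For a finite-dimensional dg algebra $A$ with $A/\operatorname{rad}A$ separable, a module $M\in\mathcal D$ is perfect if and only if it is *homologically finite*, meaning that $\operatorname{RHom}(M,N)$ is finite for all $N\in\mathcal D$ [G1]. Other pathologies of proper dg algebras were found by Efimov [Ef] and by Hu, Shende and Wang [HSW]. The 11-dimensional example in [HSW] is reflexive by [BGO].

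### New results

For $q\in k^\times$ let
$$S_q=k\langle x^{\pm1},\varepsilon\rangle/(\varepsilon^2,\ x\varepsilon-q\varepsilon x),\qquad |x|=0,\quad|\varepsilon|=1.$$
Let $A_q\subset M_2(S_q)$ be the graded subalgebra with basis
$$x^a\varepsilon^bE_{ij},\qquad i,j,b\in\{0,1\},\quad 0\le a\le i-j+b,$$
and give it the zero differential. It has dimension 12, and $A_q^0$ is the Kronecker algebra.

**Theorem A.**
1. *$A_q$ is reflexive if and only if $q$ is a root of unity. If $q$ is not a root of unity, then $D_{\rm fd}(A_q)$ is not generated by the simple modules and is not even semireflexive.*
2. *Over every field there is a proper dg algebra that is not reflexive.*

In particular, "semisimple" cannot be replaced by "Artinian" in the theorem of [BGO].

Call $F\in\mathcal D^\vee$ a *ghost* if it vanishes on $\mathcal A$, and let $\mathcal G$ be the category of ghosts. Call $\mathcal A$ *embeddable* if it is a full subcategory of a smooth proper dg category. Finite-dimensional dg algebras with $A/\operatorname{rad}A$ separable are embeddable [Or, Theorem 2.19].

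**Theorem B.** *Let $\mathcal A$ be any proper dg category.*
1. *A module $M\in\mathcal D$ is perfect if and only if $\operatorname{Hom}(M,-)^*$ is representable on $\mathcal D$. Every quasi-equivalence $D_{\rm fd}(\mathcal A)\simeq D_{\rm fd}(\mathcal B)$ with $\mathcal B$ proper is induced by a Morita equivalence, unique up to isomorphism. In particular, $\mathcal A$ and $\mathcal D$ have the same derived Picard group.*
2. *If $\mathcal A$ is embeddable, then $\mathcal D^\vee=\mathcal A^{\rm op}\times\mathcal G$, and (1) is bijective.*
3. *A finite-dimensional dg algebra $A$ with $A/\operatorname{rad}A$ separable is reflexive whenever its finite-dimensional dg modules generate $D_{\rm fd}(A)$ as a thick subcategory.*

**Theorem C.** *There is a proper dg algebra $B$ over $\mathbb C$ such that $D_{\rm fd}(B)$ is proper and contains a non-perfect exceptional object. For this algebra, homologically finite modules need not be perfect, and (1) is not surjective.*

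The table summarises the outcome.

| Property | All embeddable categories | All proper categories |
|---|---|---|
| Reflexivity | false | false |
| Reconstruction and derived Picard groups | true | true |
| Bijectivity of (1) | true | false |

## 2. Proof of Theorem B

The following lemma is modelled on Happel's description of perfect complexes by Auslander–Reiten triangles [Ha].

**Lemma 1.** *Let $\mathcal E$ be a pretriangulated dg category containing $\mathcal A$ as a full subcategory. Suppose that the restricted Yoneda functor $r$ takes $\mathcal E$ into $\mathcal D$. Let $E\in\mathcal E$, and suppose that $\operatorname{Hom}(E,-)^*$ is represented by $E'\in\mathcal E$. If $r$ is injective on $\operatorname{Hom}(E,E')$, then $E\in\mathcal A$.*

*Proof.* Write an arbitrary $\mathcal A$-module $M$ as a filtered colimit of perfect modules $P_i$. For $N\in\mathcal D$ we have $N=N^{**}$, so
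$$\operatorname{Hom}(M,N)=H^0(M\otimes^L_{\mathcal A}N^*)^*=\varprojlim\operatorname{Hom}(P_i,N).$$
Thus a map $M\to N$ is zero if its composite with every map from a perfect module is zero.

Suppose $E\notin\mathcal A$. Then $\mathrm{id}_E$ does not factor through $\mathcal A$. So some nonzero functional $\lambda$ on $\operatorname{End}(E)$ kills all endomorphisms that do. It corresponds to a nonzero map $h:E\to E'$.

For $f:P\to E$ with $P\in\mathcal A$, the composite $hf$ corresponds to the functional $g\mapsto\lambda(fg)$, which is zero. Hence $r(h)=0$, a contradiction. ∎

**Part 1.** For $P\in\mathcal A$, the module $\nu P=\operatorname{RHom}(P,-)^*|_{\mathcal A}$ lies in $\mathcal D$ and represents $(h^P)^*$. The converse is Lemma 1 with $\mathcal E=\mathcal D$.

It follows that an equivalence $\Psi:D_{\rm fd}(\mathcal A)\to D_{\rm fd}(\mathcal B)$ restricts to an equivalence $\mathcal A\to\mathcal B$. It is induced by this restriction, because $(\Psi N)(P)=N(\Psi^{-1}P)$ naturally in $N$ and $P$.

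**Part 2.** Let $\mathcal A\subset\mathcal T$ with $\mathcal T$ smooth and proper. Then $\mathcal T$ has a Serre functor, and every dg functor on $\mathcal T$ with finite values is corepresentable.

Given $F\in\mathcal D^\vee$, choose $E\in\mathcal T$ and $e\in H^0F(rE)$ corepresenting $Fr$. The maps
$$\operatorname{Hom}(E,X)\to H^0F(rX),\qquad f\mapsto F(rf)e,$$
are bijective. So $r$ is injective on each $\operatorname{Hom}(E,X)$, and Lemma 1 gives $E\in\mathcal A$.

The element $e$ defines a map $h^E\to F$. Its cone vanishes on $r(\mathcal T)$ and is therefore a ghost. If $F$ is itself a ghost, then $\operatorname{End}(E)=0$. Hence
$$\text{every ghost vanishes on } r(\mathcal T). \tag{2}$$
For a ghost $F'$ and $P\in\mathcal A$ we have
$$\operatorname{RHom}(h^P,F')=F'(P)=0,\qquad \operatorname{RHom}(F',h^P)=F'(\nu P)^*=0.$$
The last equality follows from (2), since $\nu P$ is the restriction of the Serre dual of $P$ in $\mathcal T$. This proves $\mathcal D^\vee=\mathcal A^{\rm op}\times\mathcal G$.

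The map (1) is injective because $\mathcal A_1=\mathcal A\cap\mathcal A_2^\perp$. For surjectivity, let $\mathcal D=\langle\mathcal U,\mathcal V\rangle$. Applying (1) to $\mathcal D^{\rm op}$ decomposes $\mathcal D^\vee$ into the functors vanishing on $\mathcal V$ and those vanishing on $\mathcal U$. Both components are closed under summands, so the decomposition restricts to the direct factor $\mathcal A^{\rm op}$.

We obtain $\mathcal A=\langle\mathcal A_1,\mathcal A_2\rangle$ with $\mathcal U\subset\mathcal A_1^\perp$ and $\mathcal V\subset\mathcal A_2^\perp$. Two semiorthogonal decompositions that are nested componentwise are equal.

**Part 3.** Let $N$ be a finite-dimensional dg module. The triangular algebra $\left(\begin{smallmatrix}A&0\\N&k\end{smallmatrix}\right)$ embeds in a smooth proper $\mathcal T$ by [Or], and then $N\in r(\mathcal T)$. By (2), every ghost vanishes on $N$. If such modules generate $\mathcal D$, then $\mathcal G=0$, and Part 2 gives reflexivity. ∎

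## 3. Perfectly valued modules and formal thickenings

Our counterexamples require control of *all* perfectly valued modules. This section provides it.

Fix a finite affine open cover of a variety, and let $U_a$ run over the intersections of its members. A *thickening* consists of $k$-algebras $R_a$, compatible maps $R_a\to R_b$ for $U_b\subset U_a$, and non-zero-divisors $t_a\in R_a$, such that:

- $J_a=t_aR_a=R_at_a$, and $R_a$ is $J_a$-adically complete.
- $\bar R_a=R_a/J_a$ is noetherian of finite global dimension.
- $t_a$ maps to a unit multiple of $t_b$, and $\bar R_b$ is flat over $\bar R_a$ on both sides.

Then $R_a$ is noetherian, and $R_b$ is flat over $R_a$ by the local criterion. A *coherent module* is a family of finitely generated modules $M_a$ with compatible isomorphisms $M_a\otimes_{R_a}R_b\cong M_b$. We usually omit the subscripts.

A complex $N$ is *complete* if $\operatorname{RHom}_R(R[t^{-1}],N)=0$. Equivalently, $N=\operatorname{holim}N\otimes^L R/J^n$. Put
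$$\mathcal C=\lim_a D_{\rm complete}(R_a),\qquad \bar{\mathcal C}=\lim_aD(\bar R_a),$$
using completed base change in the first limit.

Restriction of scalars $i_*:\bar{\mathcal C}\to\mathcal C$ has left adjoint $i^*=-\otimes^L_R\bar R$ and right adjoint
$$i^!=i^*(-)\otimes(J/J^2)^{-1}[-1].$$
All three functors commute with base change, so they are computed on charts. Both $i^*$ and $i^!$ are conservative and preserve colimits.

**Lemma 2.** *On each chart, a complete complex $N$ with $i^*N$ perfect is perfect.*

*Proof.* Represent $i^*N$ by finitely generated projectives in degrees $[m,n]$. Lift the top term to a finitely generated projective $R$-module $P$. The successive fibres of the tower $N\otimes^LR/J^j$ lie in degrees $\le n$, so $P[-n]\to i^*N$ lifts to $N$. The cone has a shorter reduction. Conclude by induction and conservativity. ∎

Let $\mathcal S$ be a Serre subcategory of coherent $\bar R$-modules, stable under tensoring with $(J/J^2)^{\pm1}$. Let $\mathcal T\subset\bar{\mathcal C}$ consist of the objects with bounded cohomology in $\mathcal S$. Assume that $\mathcal T$ is smooth and proper, with thick generator $G$. Put
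$$A=\operatorname{REnd}(i_*G),\qquad \mathcal C_{\mathcal T}=\{N\in\mathcal C: i^*N\in\mathcal T\}.$$

**Proposition 3.** *The algebra $A$ is proper, and $\Phi=\operatorname{RHom}(i_*G,-)$ is an equivalence $\mathcal C_{\mathcal T}\simeq D_{\rm fd}(A)$.*

*Every $N\in\mathcal C_{\mathcal T}$ has bounded coherent cohomology. Its cohomology modules and their $J$-power-torsion submodules lie in $\mathcal C_{\mathcal T}$. The module $\Phi N$ is perfect if and only if all cohomology of $N$ is $J$-power torsion.*

*Proof.* For $E\in\mathcal T$, the object $i^!i_*E$ is an extension of $E$ and a shifted twist of $E$. Hence $A$ is proper, and $i_*\dashv i^!$ restricts to an adjunction between $\mathcal T$ and $\mathcal C_{\mathcal T}$.

Put $\Lambda=\operatorname{REnd}(G)$, so that $\mathcal T=\operatorname{Perf}\Lambda=D_{\rm fd}(\Lambda)$. Consider
$$i^!:\mathcal C_{\mathcal T}\to\mathcal T,\qquad \operatorname{Res}:D_{\rm fd}(A)\to\mathcal T.$$
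Both functors are conservative and have left adjoints.

Both also create realisations of simplicial objects whose images are split. To see this, form the realisation in $\mathcal C$ or $D(A)$. Its image is the split colimit, which lies in $\mathcal T$, so the realisation lies in the required subcategory.

By the Barr–Beck theorem [Lu, Theorem 4.7.3.5], both functors are monadic. The functor $\Phi$ commutes with them. It also commutes with their left adjoints, since this can be checked on $G$, where $\Phi i_*G=A$. So $\Phi$ identifies the two monads and is an equivalence. It identifies $\operatorname{thick}(i_*\mathcal T)$ with $\operatorname{Perf}A$.

Bounded coherence follows from Lemma 2. The exact sequences
$$0\to H^j(N)\otimes_R\bar R\to H^j(i^*N)\to\operatorname{Tor}_1^R(H^{j+1}(N),\bar R)\to0$$
show that each $M=H^j(N)$ lies in $\mathcal C_{\mathcal T}$. In particular, the submodule $M[J]$ killed by $J$ lies in $\mathcal S$.

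The filtration $M[J^n]$ of the torsion submodule is finite, and its successive quotients embed in twists of $M[J]$. So the torsion submodule lies in $\operatorname{thick}(i_*\mathcal T)$. Conversely, every object of that subcategory has torsion cohomology. ∎

## 4. Proof of Theorem A

### 4.1. A source of ghosts

Consider a thickening $R_+\subset R\supset R_-$ whose reduction is the standard cover of $\mathbb P^1$. Take $\mathcal S=\operatorname{coh}\mathbb P^1$, and let $A$ be as in Proposition 3. The three rings are noetherian domains, with skew fields of fractions $Q_+\subset K\supset Q_-$.

**Proposition 4.** *Suppose that $Q_+\cap gQ_-g^{-1}$ is finite-dimensional over $k$ for some $g\in R^\times$. Then $A$ has a nonzero ghost and is not reflexive.*

*Proof.* The functor $M\mapsto M\otimes_RK$ on coherent modules is exact. Let $\mathcal L$ be the Serre quotient by its kernel. The induced functor on $\mathcal L$ is exact and faithful, so every object of $\mathcal L$ has finite length. The rank one module $L=(R_+,R,gR_-)$ is simple in $\mathcal L$.

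The functors $M\mapsto M_\pm\otimes Q_\pm$ also descend to $\mathcal L$. An endomorphism of $L$ is therefore left multiplication by an element of $K$ that preserves $Q_+$ and $gQ_-$. Thus
$$\operatorname{End}_{\mathcal L}(L)\subset Q_+\cap gQ_-g^{-1}.$$
Let $I$ be the injective hull of $L$ in the Grothendieck category $\operatorname{Ind}\mathcal L$. For $M\in\mathcal L$, the dimension of $\operatorname{Hom}(M,I)$ is the multiplicity of $L$ in $M$ times $\dim_k\operatorname{End}_{\mathcal L}(L)$. This is finite. So
$$H(N)=\operatorname{Hom}(H^0(N),I)^*$$
is a $k$-linear homological functor on $\mathcal D\simeq\mathcal C_{\mathcal T}$, and $\bigoplus_jH(N[j])$ is finite-dimensional. It vanishes on perfect modules, whose cohomology is torsion, and $H(L)\ne0$.

By [CKN, Lemma 2.14], a $k$-linear cohomological functor with finite-dimensional values on the compact objects of a compactly generated category is the restriction of a representable functor. Applying this to $D(\mathcal D^{\rm op})$ gives a dg functor $F$ with $H^0F=H$. This $F$ is a nonzero ghost.

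Finally, $F$ is not of the form $h^P$, because $h^P(P)=0$ forces $P=0$. ∎

### 4.2. Two skew fields with trivial intersection

Fix $p\in k^\times$. In this subsection,
$$R=k[y^{\pm1}][[t]],\qquad ty=pyt,\qquad K=\operatorname{Frac}R.$$
Call an element of $K$ *rational* if it lies in the skew subfield generated by $k$, $y$ and $t$.

For $0\le i\le3$, put
$$z_i=y^{-i}t,\qquad R_i^+=k[y][[z_i]],\qquad R_i^-=k[y^{-1}][[z_i]],$$
and let $Q_i^\pm\subset K$ be the skew field of fractions of $R_i^\pm$. Note that $z_iy=pyz_i$, that $Q_{i-1}^+\subset Q_i^+$, and that $Q_i^-\subset Q_{i-1}^-$.

The next lemma is a skew version of the rationality of formal meromorphic functions along a line in the plane [HM].

**Lemma 5.** *For $1\le i\le3$, every $f\in Q_{i-1}^+\cap Q_i^-$ is rational.*

*Proof.* Put $z=z_i$ and $V^\pm=R_i^\pm[z^{-1}]$. These are right vector spaces over $k((z))$. Write
$$f=ba^{-1}=dc^{-1},\qquad a,b\in R_i^+,\quad c,d\in R_i^-.$$
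Successive division by the lowest $z$-coefficient of $a$ shows that $V^+/aV^+$ is finite-dimensional. The same holds for $V^-/cV^-$. The dimension of $V^-y^n/cV^-y^n$ is therefore finite and independent of $n$.

On the other hand,
$$P_n=V^+\cap V^-y^n=\bigoplus_{j=0}^ny^jk((z))$$
has dimension $n+1$. For large $n$ there is thus a nonzero $h\in P_n\cap aV^+\cap cV^-y^n$. Then $h'=fh$ also lies in $P_n$.

Embed $Q_i^+$ in the skew Laurent series field $k((z))((y))$. Since $z_{i-1}=yz$, each $y$-coefficient of an element of $R_{i-1}^+$ is a polynomial in $z$. Hence $f\in k(z)((y))$.

Choose a $k(z)$-linear map $\lambda:k((z))\to k(z)$ that is nonzero on some coefficient of $h$. Extend it by $\lambda(\sum y^jc_j)=\sum y^j\lambda(c_j)$. The extension is left $k(z)((y))$-linear, so $f\lambda(h)=\lambda(h')$. Both $\lambda(h)\neq0$ and $\lambda(h')$ are rational, and therefore so is $f$. ∎

**Lemma 6.** *For $i=1,2$, let $\varphi_i$ be a continuous $k$-automorphism of $R$ with*
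$$\varphi_i(z_i)=z_i,\qquad \varphi_i(y^j)=y^j\gamma_j(z_i),$$
*where $\gamma_j\in1+zk[[z]]$, and $\gamma_j\notin k(z)$ for all $j\ne0$. Then*
$$Q_0^+\cap\varphi_1\varphi_2(Q_3^-)=k.$$

*Proof.* The automorphism $\varphi_i$ preserves $R_i^\pm$, hence $Q_i^\pm$.

Suppose first that $h$ and $\varphi_i(h)$ are both rational. Expand $h=\sum y^jc_j$ with $c_j\in k(z_i)$. Then $\varphi_i(h)=\sum y^j\gamma_j(z_i)c_j$ also has coefficients in $k(z_i)$. This forces $c_j=0$ for $j\ne0$. So $h=\varphi_i(h)\in k(z_i)$.

Now let $f''\in Q_3^-$, put $f'=\varphi_2(f'')$ and $f=\varphi_1(f')$, and suppose $f\in Q_0^+$. The inclusions and invariance properties above give
$$f\in Q_0^+\cap Q_1^-,\qquad f'\in Q_1^+\cap Q_2^-,\qquad f''\in Q_2^+\cap Q_3^-.$$
All three elements are rational by Lemma 5. Therefore $f=f'=f''\in k(z_1)\cap k(z_2)$. Comparing expansions in $t$ shows that this intersection is $k$. ∎

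### 4.3. An example over every field

Take $p=1$, and let $k_0$ be the prime field of $k$. By countability there is $\gamma\in1+zk_0[[z]]$ transcendental over $k_0(z)$. Since $k(z)\cap k_0((z))=k_0(z)$, we have $\gamma^j\notin k(z)$ for $j\neq0$.

The automorphisms $\varphi_i:z_i\mapsto z_i,\ y\mapsto y\gamma(z_i)$ satisfy Lemma 6. Apply Proposition 4 with
$$R_+=R_0^+,\qquad R_-=\varphi_1\varphi_2(R_3^-),\qquad g=1.$$
This proves Theorem A(2).

The thickening just constructed is a formal surface without nonconstant meromorphic functions. Complex neighbourhoods of rational curves with that property were constructed in [FL].

### 4.4. The algebra $A_q$

Now take
$$R_+=k[x][[t]],\qquad R=k[x^{\pm1}][[t]],\qquad R_-=k[x^{-1}][[s]],$$
where $tx=qxt$ and $s=x^{-1}t$. This is the formal neighbourhood of a line in a quantum projective plane. Let $G=\mathcal O\oplus\mathcal O(1)$.

**The algebra $\operatorname{REnd}(i_*G)$ is quasi-isomorphic to $A_q$.** Lift $\mathcal O(n)$ to $(R_+,R,x^nR_-)$. This lifts $G$ to a locally free module $\tilde G$, and $\tilde GJ\to\tilde G$ resolves $i_*G$. So $\operatorname{REnd}(i_*G)$ is the homotopy pullback of the endomorphism dg algebras of this resolution on the three charts.

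On the overlap the cohomology is
$$M_2\big(\bar R\oplus(t^{-1}R/R)[-1]\big)=M_2(S_q),$$
where $\varepsilon$ is the class of $t^{-1}$. The other two charts give subalgebras of this. They are spanned by the $x^a\varepsilon^bE_{ij}$ with $a\ge0$ and with $a\le i-j+b$, respectively. Their sum is everything and their intersection is $A_q$. Hence the cohomology algebra is $A_q$.

For formality, replace power series in $t$ by polynomials. This does not change the cohomology, and gives a model $\bigoplus_wE_w$ with an extra grading by $t$-degree. The cohomology of $E_w$ is concentrated in degree $-w$. The dg subalgebra $\bigoplus_w\tau_{\le-w}E_w$ therefore maps quasi-isomorphically both to the model and to its cohomology.

**Suppose $q$ is not a root of unity.** Choose $p$ with $p^3=q$ in a finite extension $k'$ of $k$. Setting $x=y^3$ embeds $R$ in the ring of §4.2 over $k'$, with $R_+\subset R_0^+$ and $R_-\subset R_3^-$. Put
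$$\theta(z)=\sum_{n\ge0}z^{3n^2},\qquad g=\theta(z_1)\theta(z_2).$$
Since $z_i^3=q^{-i}x^{-i}t^3$, the element $g$ is a unit of our original ring $R$.

Let $\varphi_i$ be conjugation by $\theta(z_i)$. It has the form required in Lemma 6, with $\gamma_j(z)=\theta(p^jz)/\theta(z)$. We check that $\gamma_j$ is irrational for $j\neq0$.

Suppose $a(z)\theta(p^jz)=b(z)\theta(z)$ for nonzero polynomials $a,b$. Comparing the terms of degree in $[3n^2,3(n+1)^2)$ gives $q^{jn^2}a=b$ for all large $n$. Thus $q^{j(2n+1)}=1$, which forces $j=0$.

Lemma 6 now gives $Q_+\cap gQ_-g^{-1}\subset k'$. By Proposition 4, $A_q$ is not reflexive. By Theorem B(3), its simple modules do not generate $\mathcal D$.

Next consider evaluation at the module $L$ of Proposition 4. This is a functor on $\mathcal D^\vee=\mathcal A^{\rm op}\times\mathcal G$, and it is nonzero on $\mathcal G$. Its endomorphism ring is therefore the product of $\operatorname{End}_{\mathcal D}(L)$ and a nonzero ring. The natural map from $\operatorname{End}_{\mathcal D}(L)$ is the identity on the first factor, so it is not surjective. Hence $\mathcal D$ is not semireflexive.

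**Suppose $q^m=1$.** By Theorem B(2), it suffices to show that every ghost $F$ is zero. Assume $F(N)\ne0$.

The elements $a=t^{-m}$ and $b=s^{-m}$ are central. On every chart they define bimodule maps $J^m\to R$. The functor $F$ inverts the natural maps $N\otimes J^j\to N$, since their cones are perfect $A_q$-modules. So $a$ acts on the finite-dimensional space $H^*F(N)$.

Choose a monic polynomial $f$, of degree $n$, that annihilates this action. Then $F$ sends
$$f(a):N\otimes J^{mn}\to N$$
to zero, so its cone $N'$ has $F(N')\ne0$. Over $R_+$, the element $f(a)$ is $a^n$ times a unit. Hence $N'$ vanishes on that chart.

Repeat the construction with $N'$ and $b$. The resulting object vanishes on both charts, so it is zero, yet $F$ is nonzero on it. This contradiction completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

We deform an abelian surface in two ways at once. The first-order part obstructs every sheaf with positive-dimensional support, in the spirit of the generic twisted surfaces of [HMS]. The higher-order part makes the deformation parameter noncentral. The surviving modules then behave like formal connections, whose cohomology is finite-dimensional.

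In this section $k=\mathbb C$. We use left modules, applying §3 to the opposite rings.

### 5.1. The thickening

Let $X$ be a simple abelian surface and $\partial$ a nonzero invariant vector field. Every nonzero class in $\operatorname{NS}(X)$ is a nondegenerate Hermitian form. So contraction
$$\iota_\partial:\operatorname{NS}(X)_{\mathbb Q}\to H^1(\mathcal O_X)\cong\mathbb C^2$$
is injective. Its image $\Gamma$ is countable. Choose $\beta\ne0$ with $\mathbb C\beta\cap\Gamma=0$, and then choose $\alpha\notin\Gamma+\mathbb C\beta$. For $r\in\mathbb Z$ and $c\in\operatorname{NS}(X)$ we have
$$(r\alpha+\iota_\partial c)\cup\beta=0\quad\Longrightarrow\quad r=0\text{ and }c=0. \tag{3}$$

Since $\operatorname{Ext}(X,\mathbb G_a)=H^1(\mathcal O_X)$ [Se, Chapter VII], the pair $(\alpha,\beta)$ defines a commutative group extension $\pi:Y\to X$ with kernel $\mathbb G_a^2$. Lift $\partial$ to an invariant vector field on $Y$. Let $p_1,p_2$ be the standard vertical vector fields, and put
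$$\mathcal W=\pi_*\mathcal O_Y[p_1,p_2].$$
This is the sheaf of differential operators along the fibres. Over an affine open set it is $\mathcal O_X$ tensored with the Weyl algebra on fibre coordinates $u_1,u_2$ and $p_i=\partial/\partial u_i$.

The derivations $\partial$ and $\delta_i=\partial/\partial p_i$ of $\mathcal W$ commute. Hence
$$\xi=\partial+\delta_1,\qquad v=t^2\partial_t+t\delta_2$$
are commuting derivations of $\mathcal W[[t]]$. Gerstenhaber's formula [Ge]
$$a*b=\sum_{n\ge0}\frac{\xi^n(a)\,v^n(b)}{n!}$$
therefore defines an associative product. Call the resulting sheaf of algebras $R$.

We have $t*a=ta$ and $a*t=\sum_n\xi^n(a)t^{n+1}$. So, on any finite affine cover, $R$ is a thickening with $\bar R=\mathcal W$, and $t$ is central modulo $t^2$. For $a,b\in\mathcal W$,
$$a*b\equiv ab+t\,\xi(a)\delta_2(b)\pmod{t^2}. \tag{4}$$

Let $\mathcal S$ consist of the coherent $\mathcal W$-modules on which $p_1,p_2$ act locally nilpotently. By Kashiwara's lemma for the Weyl algebra, $F\mapsto\pi_*\pi^*F$ is an equivalence $\operatorname{coh}X\simeq\mathcal S$. Its inverse takes the common kernel of $p_1,p_2$. By the polynomial Poincaré lemma, this functor also preserves all Ext groups.

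Thus $\mathcal T=D^b(\operatorname{coh}X)$. Let $A$ be the proper dg algebra given by Proposition 3.

### 5.2. Only finite supports survive

**Lemma 7.** *Let $M\in\mathcal C_{\mathcal T}$ be a $t$-torsion-free coherent module, and write $W=M/tM=\pi_*\pi^*F$. Then $F$ has finite support.*

*Proof.* A derivation $\eta$ of $\mathcal W$ defines a self-extension of $W$ by
$$a(w,w')=(aw,\ aw'+\eta(a)w).$$
Let $e(\eta)\in\operatorname{Ext}^1_X(F,F)$ be its class.

Give $Z=M/t^2M\oplus W$ the action
$$a(m,w)=\big(a*m-t\,\xi(a)w,\ \ aw+\delta_2(a)\bar m\big),$$
where $\bar m$ is the image of $m$ in $W$. By (4) and the Leibniz rule, this is a $\mathcal W$-module.

Put $Z_1=tM/t^2M$ and $Z_2=Z_1\oplus W$. The filtration $Z_1\subset Z_2\subset Z$ has all three quotients equal to $W$, so $Z\in\mathcal S$. The extension $Z_2$ has class $-e(\xi)$, and $Z/Z_1$ has class $e(\delta_2)$. The existence of $Z$ implies that their Yoneda product vanishes:
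$$e(\xi)\,e(\delta_2)=0.$$

Locally $\delta_i=[-,u_i]$. The extension $e(\delta_i)$ is therefore locally split by $w\mapsto(w,-u_iw)$. These splittings differ by the cocycle defining the corresponding $\mathbb G_a$-torsor. Hence
$$e(\delta_1)=\pm\alpha\cdot\mathrm{id}_F,\qquad e(\delta_2)=\pm\beta\cdot\mathrm{id}_F.$$
Taking the kernel of $p_1,p_2$ identifies $e(\partial)$, up to sign, with the contraction of the Atiyah class of $F$ with $\partial$. Its trace is $\pm\iota_\partial c_1(F)$; see [HL, §10.1]. Taking the trace of the Yoneda product gives
$$\big(\pm\operatorname{rk}(F)\,\alpha+\iota_\partial c_1(F)\big)\cup\beta=0.$$
By (3), $F$ has rank zero and zero first Chern class. On a projective surface this means that its support is finite. ∎

### 5.3. Finiteness of Ext

We need the finiteness of formal de Rham cohomology. It is classical, and we include a proof.

**Lemma 8.** *Let $E$ be a finite free $\mathbb C[[t]]$-module and $\vartheta=t^2\partial_t$. A $\mathbb C$-linear operator $\nabla$ on $E$ with $\nabla(fe)=\vartheta(f)e+f\nabla e$ has finite-dimensional kernel and cokernel.*

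*Proof.* Elements of the kernel that are independent over $\mathbb C$ are independent over $\mathbb C((t))$. This bounds the kernel.

For each basis vector $e$, choose a nontrivial relation $\sum a_i\nabla^ie=0$ over $\mathbb C[[t]]$. Multiplying by $f$ and integrating by parts gives
$$D(f)e\in\nabla E,\qquad D(f)=\sum(-\vartheta)^i(a_if).$$
The differential operator $D$ is nonzero. Hence $D(t^n)=P(n)t^{n+m}+(\text{higher terms})$ for some $m$ and some nonzero polynomial $P$. By successive approximation, the image of $D$ contains $t^N\mathbb C[[t]]$ for large $N$. This bounds the cokernel. ∎

**Proposition 9.** *The category $D_{\rm fd}(A)$ is proper and contains a non-perfect module.*

*Proof.* **Reduction to one point.** For $E\in\mathcal T$ and $N\in\mathcal C_{\mathcal T}$, the complexes
$$\operatorname{RHom}(i_*E,N)=\operatorname{RHom}(E,i^!N),\qquad \operatorname{RHom}(N,i_*E)=\operatorname{RHom}(i^*N,E)$$
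are finite. By Proposition 3, it remains to treat pairs of torsion-free coherent modules. Their reductions have finite support by Lemma 7.

For $x\in X$, put $\hat{\mathcal W}=\hat{\mathcal O}_x\otimes\mathcal W$ and $\hat R=(\hat{\mathcal W}[[t]],*)$. Consider the objects of $\mathcal C_{\mathcal T}$ whose reduction is supported on a fixed finite set. Completion at its points identifies them with the corresponding complete complexes over the product of the rings $\hat R$. The inverse is restriction of scalars on each chart; the unit and counit are isomorphisms because they are so modulo $t$. We may therefore work over a single $\hat R$.

**Local coordinates.** Choose coordinates $\hat{\mathcal O}_x=\mathbb C[[z,w]]$ with $\partial z=1$ and $\partial w=0$. Each $\partial u_i$ lies in $\hat{\mathcal O}_x$, so by translating $u_i$ we may assume $\partial u_i=0$. Put
$$p_1'=p_1-z,\qquad z'=z+tu_2.$$
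The derivation $\xi$ kills $\mathbb C[[t]]$, $w$, $p_1'$ and $p_2$. These elements therefore commute with one another in $\hat R$.

Since $\xi(z')=1$, every $b$ with $\xi(b)=0$ satisfies $[z',b]_*=[z',b]+v(b)$. Thus $z'$ commutes with $w$ and $p_1'$. It also commutes with $p_2$, because $[z',p_2]=-t$ and $v(p_2)=t$. For $f\in\mathbb C[[t]]$ we get
$$[z',f]_*=\vartheta(f).$$
We obtain a homomorphism to $\hat R$ from the Ore extension
$$S=\mathbb C[[t]][z';\vartheta][w,p_1',p_2].$$

**Modules as connections.** Let $M$ be one of our torsion-free modules. Then $z,w$ act nilpotently on $M/tM$, and $p_1',p_2$ act locally nilpotently. Kashiwara's lemma gives
$$M/tM=\mathbb C[u_1,u_2]\otimes\bar V,$$
where $\bar V$ is the common kernel of $p_1',p_2$ and is finite-dimensional.

The Koszul complex of $p_1',p_2$ on $M$ is a complete complex over $\mathbb C[[t]]$. Its reduction is quasi-isomorphic to $\bar V$ in degree zero. By the proof of Lemma 2, it is quasi-isomorphic to a finite free module $V_M$ in degree zero, with $V_M/tV_M=\bar V$. This $V_M\subset M$ is the common kernel of $p_1',p_2$, so it is an $S$-submodule.

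Any $S$-module $V$ that is finite free over $\mathbb C[[t]]$ has the finite free Koszul resolution $S\otimes_{\mathbb C[[t]]}V\otimes\Lambda^\bullet\mathbb C^4$. So $\hat R\otimes^L_SV$ is complete. If $z',w$ are nilpotent on $V/tV$, its reduction is $\mathbb C[u_1,u_2]\otimes V/tV$ in degree zero. The natural map
$$\hat R\otimes^L_SV_M\to M$$
is therefore an isomorphism modulo $t$, and hence an isomorphism.

**Computing Ext.** For a second such module $N$, we now have $\operatorname{RHom}_{\hat R}(M,N)=\operatorname{RHom}_S(V_M,N)$. This is the Koszul complex of $z',w,p_1',p_2$, acting by commutators on $\operatorname{Hom}_{\mathbb C[[t]]}(V_M,N)$.

Taking cohomology for $p_1',p_2$ first leaves the Koszul complex of $z',w$ on the finite free module $\operatorname{Hom}_{\mathbb C[[t]]}(V_M,V_N)$. The operator induced by $z'$ satisfies Lemma 8. So the total cohomology is finite-dimensional, and $D_{\rm fd}(A)$ is proper.

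**A non-perfect module.** Take $V=\mathbb C[[t]]$, with $z'$ acting as $\vartheta$ and $w,p_1',p_2$ acting as zero. The reduction of $\hat R\otimes^L_SV$ corresponds to the skyscraper sheaf at $x$, in degree zero. So this object is a nonzero torsion-free coherent module in $\mathcal C_{\mathcal T}$. By Proposition 3 it is not perfect over $A$. ∎

### 5.4. An extra semiorthogonal decomposition

Choose a non-perfect $M\in D_{\rm fd}(A)$ and put
$$B=\begin{pmatrix}A&M^*\\0&\mathbb C\end{pmatrix}.$$
This dg algebra is proper. An object of $D_{\rm fd}(B)$ is a triple $(N,V,N\to V\otimes M)$, with $N\in D_{\rm fd}(A)$ and $V$ a finite complex. The morphism complex between two triples is the fibre of
$$\operatorname{RHom}_A(N,N')\oplus\operatorname{RHom}(V,V')\to\operatorname{RHom}_A(N,V'\otimes M).$$
By Proposition 9, $D_{\rm fd}(B)$ is proper.

The same formula shows that $E=(M,\mathbb C,\mathrm{id})$ is exceptional. It is not perfect, because the functor $(N,V)\mapsto N$ sends $B$ to $A$ and hence preserves perfect objects.

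An exceptional object of a proper category generates an admissible subcategory. So
$$D_{\rm fd}(B)=\langle E^\perp,\langle E\rangle\rangle.$$
Suppose this were the image of $\langle\mathcal A_1,\mathcal A_2\rangle$ under (1). Then $\mathcal A_1=\operatorname{Perf}B\cap\langle E\rangle=0$. Hence $\mathcal A_2=\operatorname{Perf}B$ and $\langle E\rangle=\mathcal A_2^\perp=0$, which is false. This proves Theorem C. ∎

## References

- [BNP] D. Ben-Zvi, D. Nadler, A. Preygel, *Integral transforms for coherent sheaves*, J. Eur. Math. Soc. 19 (2017).
- [BGO] M. Booth, I. Goodbody, S. Opper, *Reflexive dg categories in algebra and topology*, arXiv:2506.11213.
- [CKN] J. D. Christensen, B. Keller, A. Neeman, *Failure of Brown representability in derived categories*, Topology 40 (2001).
- [Ef] A. Efimov, *Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration*, Invent. Math. 222 (2020).
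- [FL] M. Falla Luza, F. Loray, *Neighborhoods of rational curves without functions*, arXiv:2003.14212.
- [Ge] M. Gerstenhaber, *On the deformation of rings and algebras III*, Ann. of Math. 88 (1968).
- [G1] I. Goodbody, *Reflecting perfection for finite dimensional differential graded algebras*, arXiv:2310.02833.
- [G2] I. Goodbody, *Reflexivity and Hochschild cohomology*, arXiv:2403.09299.
- [G3] I. Goodbody, with an appendix by T. Raedschelders and G. Stevenson, *Approximable triangulated categories and reflexive DG-categories*, arXiv:2411.09461.
- [Ha] D. Happel, *Auslander–Reiten triangles in derived categories of finite-dimensional algebras*, Proc. Amer. Math. Soc. 112 (1991).
- [HM] H. Hironaka, H. Matsumura, *Formal functions and formal embeddings*, J. Math. Soc. Japan 20 (1968).
- [HSW] M. Hu, V. Shende, D. Wang, *A proper dg algebra which does not cogenerate*, arXiv:2609.34193.
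- [HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.
- [HMS] D. Huybrechts, E. Macrì, P. Stellari, *Stability conditions for generic K3 categories*, Compos. Math. 144 (2008).
- [KS] A. Kuznetsov, E. Shinder, *Homologically finite-dimensional objects in triangulated categories*, arXiv:2211.09418.
- [Lu] J. Lurie, *Higher Algebra*, 2017.
- [Or] D. Orlov, *Finite-dimensional differential graded algebras and their geometric realizations*, Adv. Math. 366 (2020).
- [Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.
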